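\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
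\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title[Monodromy of hyperelliptic linear systems via commutators]{On the monodromy of hyperelliptic linear systems in Hirzebruch surfaces: a proof by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salter recently determined the kernels of the intrinsic, relative and embedded monodromy of the smooth curves of bidegree $(2,g+1)$ in $\bP^1\times\bP^1$. In particular, the embedded monodromy is injective. We give a short proof that uses no Jacobians and no degenerations of the ambient surface. It rests on two facts about commutators of loops of holomorphic embeddings of a fixed curve. The same facts give Salter's companion theorem for the Hirzebruch surface $\bF_g$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g\ge2$ and $0\le n\le g$. Let $\bF_n$ be the complex Hirzebruch surface with fiber $F$ and section $S$, where $S^2=-n$. Let $U_{n,g}$ be the space of smooth curves in $|2S+(n+g+1)F|$; these curves are hyperelliptic of genus $g$. A loop in $U_{n,g}$ based at $C$ can be recorded as a loop in the space $\Gr(C,\bF_n)$ of smooth submanifolds diffeomorphic to $C$, as a mapping class of the pair $(\bF_n,C)$, or as a mapping class of $C$. This gives the \emph{embedded}, \emph{relative} and \emph{intrinsic} monodromy homomorphisms
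\begin{gather*}
\eps_*\colon\pi_1(U_{n,g})\to\pi_1(\Gr(C,\bF_n)),\qquad
\bar\eps_*\colon\pi_1(U_{n,g})\to\pi_0(\Diff(\bF_n,C)),\\
\rho_*\colon\pi_1(U_{n,g})\to\Mod(C).
\end{gather*}
The question of how much such maps forget goes back to Dolgachev and Libgober \cite{DL}. Our purpose is to give a simpler proof of the following answer, due to Salter \cite{S}.

\begin{maintheorem}[Salter]\label{main:F0}
Let $n=0$, so that $\bF_n=\bP^1\times\bP^1$. For every $g\ge2$:
\begin{enumerate}
\item[(a)] $\ker\rho_*\cong\Heis(H_1(C;\Z))\times(\Z/2\Z)^2$;
\item[(b)] $\ker\bar\eps_*$ is the center $\Z\times(\Z/2\Z)^2$ of this group;
\item[(c)] $\eps_*$ is injective.
\end{enumerate}
\end{maintheorem}

A central extension of a lattice by $\Z$ is determined by its commutator pairing, and $\Heis(H_1(C;\Z))$ is the one whose pairing is the intersection form $\pair{\cdot,\cdot}$. With little extra work we also obtain the second theorem of \cite{S}. Write $\Delta_g\le\Mod(C)$ for the centralizer of the hyperelliptic involution, and $\Gamma_{(3)}=[\Gamma,[\Gamma,\Gamma]]$ for a group $\Gamma$.

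\begin{maintheorem}[Salter]\label{main:Fg}
Let $n=g\ge2$. Then $\ker\eps_*$ contains a central extension of $\pi_1(C)_{(3)}$. The image of $\eps_*$ is an extension of $\Delta_g$ by a two-step nilpotent group $\Gamma$, and $\Gamma$ is a central extension of $H_1(C;\Z)$ by an abelian group of rank one.
\end{maintheorem}

\para{Ideas of proof} The group $\ker\rho_*$ is the fundamental group $\Pi$ of the space of holomorphic embeddings of the fixed curve $C$. Following the points of $C\cap S$ around a loop defines a surjection $q\colon\Pi\to H_1(C;\Z)$. We prove two facts about elements $\alpha,\beta\in\Pi$, for all $n$ at once.
\begin{itemize}
\item \emph{Their relative monodromies always commute} (Proposition~\ref{prop:abelian}). Isotopy extension can be done with a M\"obius transformation on each fiber of the ruling, and M\"obius transformations with two common fixed points commute.
\item \emph{Their embedded monodromies commute only if $\pair{q(\alpha),q(\beta)}=0$} (Proposition~\ref{prop:detect}). This is the Whitney sum formula on $C\times T^2$.
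\end{itemize}
When $n=0$, an argument with moving points shows that $\ker q$ is generated by loops of automorphisms and a single central commutator $z$. The first fact gives $\bar\eps_*(z)=1$. The second shows that $\eps_*(z)$ has infinite order, and also that $\ker\bar\eps_*\le\ker q$. Only a parity check on the loops of automorphisms then remains.

The proof in \cite{S}, which is the only earlier one we know, treats $z$ as a meridian of the theta divisor. It finds $\Pi$ from a theorem of Nori and the dimension of the singular locus of that divisor. It builds a family of ruled surfaces over the Picard variety, and computes the monodromy action on $H_2(\bF_0,C)$. It then completes a degeneration of $\bF_0$ to $\bF_2$ into a closed threefold, and determines the cohomology ring and characteristic classes of that threefold. For Theorem~\ref{main:Fg} it also uses Grothendieck--Riemann--Roch and the Euler class of a central extension. None of these steps is needed here, and we do not reprove the additional information they provide.

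\para{Related work} Several ingredients come from \cite{S}: the framework of Section~\ref{sec:fibrations}, the normalization of a $2$-jet at a Weierstrass point, and the parity check (Lemma~\ref{lem:parity}). Proposition~\ref{prop:detect} is modeled on \cite[Lemma~6.4]{S}, which detects commutators for $n=g$ using a Pontryagin class and the Poincar\'e dual of a family of embeddings. Our variant uses only tangent bundles, so it applies to immersions too (Remark~\ref{rem:imm}). The description of embedded hyperelliptic curves by divisors is due to Bergstr\"om and Zheng \cite[Section~5]{BZ}.

The Heisenberg group of Theorem~\ref{main:F0}(a) originates in Nori's work \cite[Corollary~2.9]{N}, where centrality of a meridian is likewise the key point. We replace his theorem by an argument in the style of surface braid groups, where it is familiar that commutators count crossings; compare \cite{BPS}. Heisenberg-type extensions by \emph{finite} cyclic groups occur as fundamental groups of spaces of maps $C\to S^2$ of nonzero degree \cite{LT,K}. The fiberwise M\"obius isotopies of Proposition~\ref{prop:abelian} were suggested by the Lax form of the flows on a hyperelliptic Jacobian in Mumford's coordinates \cite{Mu}. Fiberwise diffeomorphisms of ruled surfaces also play a central role in \cite{AM}.

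\para{Organization of paper} Section~\ref{sec:fibrations} sets up the monodromy maps, and Section~\ref{sec:divisors} describes $\Pi$. The two facts about commutators are proved in Section~\ref{sec:commutators}. Theorems~\ref{main:F0} and~\ref{main:Fg} are deduced in Sections~\ref{sec:F0} and~\ref{sec:Fg}.

\section{Fibrations and the three monodromy maps}\label{sec:fibrations}

Write $X=\bF_n$ and $U=U_{n,g}$. Homology and cohomology have integer coefficients. Let $\Emb$ be the space of smooth embeddings $C\to X$, and let $\Gr=\Gr(C,X)=\Emb/\Diff(C)$. The quotient map $\Emb\to\Gr$ and the orbit map $\Diff(X)\to\Gr$ are locally trivial over their images, with fibers $\Diff(C)$ and $\Diff(X,C)$; see \cite[Theorem~44.1]{KM} and \cite{HV}.

The map $\eps_*$ is induced by the inclusion $U\subset\Gr$. Given a loop $C_t$ in $U$, choose an isotopy $\phi_t$ of $X$ with $\phi_0=\id$ and $\phi_t(C)=C_t$. Then $\bar\eps_*$ sends the loop to $[\phi_1]$, and $\rho_*$ sends it to $[\phi_1|_C]$. Hence
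\[
\ker\eps_*\le\ker\bar\eps_*\le\ker\rho_*.
\]

\begin{lemma}\label{lem:fibrations}
\textup{(a)} The map $\pi_1(\Emb)\to\pi_1(\Gr)$ is injective.

\textup{(b)} For $\gamma\in\pi_1(U)$, we have $\bar\eps_*(\gamma)=1$ if and only if $\eps_*(\gamma)$ lies in the image of $\pi_1(\Diff(X))$. In that case $\eps_*(\gamma)$ is central in $\pi_1(\Gr)$.
\end{lemma}
\begin{proof}
The identity component of $\Diff(C)$ is contractible \cite{EE}, so the exact sequence of the first fibration gives (a). That of the second gives the equivalence in (b). If $\phi_s$ is a loop in $\Diff(X)$ and $C_t$ is a loop in $\Gr$, the torus $(s,t)\mapsto\phi_s(C_t)$ shows that the loops $\phi_s(C)$ and $C_t$ commute.
\end{proof}

\section{Holomorphic embeddings and spaces of divisors}\label{sec:divisors}

\subsection{Notation}
Let $r\colon X\to\bP^1$ be the ruling. The class $2S+(n+g+1)F$ is very ample and has arithmetic genus $g$. It is characterized by having intersection number $2$ with $F$ and
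\[
d=g+1-n\ge1
\]
with $S$. The complement $X\setminus S$ is the total space of $\cO(n)$. Let $G$ be the group of automorphisms of $X$ preserving $S$. It is $\PGL_2(\C)\times\Aff(\C)$ for $n=0$, and $\C^{n+1}\rtimes(\GL_2(\C)/\mu_n)$ for $n\ge1$. In both cases $G$ is connected and maps onto the group $\PGL_2(\C)$ of the base. The kernel consists of the fiberwise affine maps $y\mapsto\kappa y+P$, with $\kappa\in\C^*$ and $P\in H^0(\bP^1,\cO(n))$.

Put $h=r|_C$. Up to the action of $\PGL_2(\C)$, this is the only map $C\to\bP^1$ of degree two. Let $\iota$ be the hyperelliptic involution. A \emph{conjugate pair} is a divisor $p+\iota p$, where $p=\iota p$ is allowed, and $H$ denotes its class. Recall that $K_C=(g-1)H$, and that for $0\le k\le g-1$ every member of $|kH|$ is a sum of $k$ conjugate pairs. Define
\begin{align*}
E&=\{\text{holomorphic embeddings } i\colon C\to X \text{ with } i(C)\in U\},\\
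W&=\{D\in\Sym^d(C) : D\text{ contains no conjugate pair}\}.
\end{align*}
Let $\Pi=\pi_1(E)$, based at the inclusion of $C$.

\subsection{Reduction to a fixed curve}

\begin{proposition}[cf.\ {\cite[Section~5]{BZ}, \cite[Proposition~3.2]{S}}]\label{prop:bundle}
The map $i\mapsto i^*S$ makes $E$ a principal $G$-bundle over $W$. The map $i\mapsto i(C)$ induces an exact sequence
\[
1\to\Pi\to\pi_1(U)\xrightarrow{\rho_*}\Delta_g\to1.
\]
\end{proposition}
\begin{proof}
An embedding $i\in E$ carries each conjugate pair into a fiber of $r$, and $S$ meets that fiber in one reduced point. So $i^*S\in W$.

Conversely, let $D\in W$. A holomorphic map $i\colon C\to X$ with $r\circ i=h$ and $i^*S=D$ is the same as a meromorphic section $f$ of $h^*\cO(n)$ with polar divisor $D$. Let $D'$ be $D$ or $D-p$, where $p$ is a point of $D$. Then $D'$ has degree at least $d-1$ and contains no conjugate pair, so it lies in no member of $|K_C-nH|=|(d-2)H|$. By Riemann--Roch,
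\[
h^0(nH+D)=n+2,\qquad h^0(nH+D-p)=n+1=h^0(\bP^1,\cO(n)).
\]
Hence $f$ exists, and the maps $f\mapsto\kappa f+P$ act simply transitively on the choices. Since $D$ is not a sum of conjugate pairs, $i$ does not factor through $h$, so it is birational onto its image. The image has class $2S+(n+g+1)F$, so its arithmetic genus equals the genus of $C$. Thus $i$ is an embedding. It follows that $G$ acts simply transitively on each fiber of $E\to W$. The dimensions above are constant, so $f$ can locally be chosen to vary continuously with $D$, and also with the curve $C$. This proves the first assertion.

Let $\cT$ be the fixed locus of $\iota$ in the Teichm\"uller space of $C$. It is the Teichm\"uller space of a sphere with $2g+2$ marked points, and so is contractible (see \cite{GH}). Let $\widetilde U$ be the space of curves $C'\in U$ with a marking $C\to C'$ that respects the hyperelliptic involutions. Then $\widetilde U\to U$ is the principal $\Delta_g$-covering with monodromy $\rho_*$, and $E$ is the fiber of $\widetilde U\to\cT$ over $C$. As $\cT$ is contractible, the universal curve over it is $\iota$-equivariantly diffeomorphic to $\cT\times C$. The previous paragraph therefore makes $\widetilde U$ a principal $G$-bundle over $\cT\times W$. So $E\hookrightarrow\widetilde U$ is a homotopy equivalence of connected spaces, which gives the exact sequence.
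\end{proof}

A loop of divisors traces out a $1$-cycle in $C$. This defines a surjection $\pi_1(\Sym^d(C))\to H_1(C)$, which is an isomorphism when $d\ge2$ \cite{Ma}. We write $q$ for both induced maps
\[
\pi_1(W)\to H_1(C),\qquad \Pi\to H_1(C).
\]
They are onto, because $W$ is Zariski open in the smooth variety $\Sym^d(C)$ and $G$ is connected.

\subsection{Moving one point at a time}

\begin{lemma}\label{lem:W}
If $d\ge3$, the kernel of $q\colon\pi_1(W)\to H_1(C)$ is generated by a central element $z$ such that
\[
[\alpha,\beta]=z^{\pair{q(\alpha),q(\beta)}}\qquad\text{for all }\alpha,\beta\in\pi_1(W).
\]
\end{lemma}
\begin{proof}
The hypersurface $Z=\Sym^d(C)\setminus W$ is an image of $C\times\Sym^{d-2}(C)$, so it is irreducible. Hence its meridians are all conjugate, and any one of them normally generates $\ker q$.

\para{Step 1: The motions of any one point generate $\pi_1(W)$}
Let $Y_d\subset C^d$ be the connected space of tuples $(p_1,\dots,p_d)$ for which the $h(p_j)$ are distinct regular values of $h$. The map $\pi_1(Y_d)\to\pi_1(W)$ is onto. To see this, take the base tuple inside a disk $B$ disjoint from $\iota B$. A generic loop in $W$ lifts to a path in $Y_d$ ending at a permutation of that tuple. Close the path by permuting the points within $B$. This does not change the class in $W$, since $\Sym^d(B)\subset W$ is contractible.

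Now take any base tuple. As in \cite{FN}, forgetting $p_j$ is a fiber bundle $Y_d\to Y_{d-1}$, whose fiber is a punctured copy of $C$. So the loops that move only $p_j$ form a normal subgroup $N_j\le\pi_1(Y_d)$, and by induction on $d$ the $N_j$ together generate $\pi_1(Y_d)$. Their images in $\pi_1(W)$ are normal. Relabeling the points shows that these images are also conjugate. They therefore coincide, and each is all of $\pi_1(W)$.

\para{Step 2: The meridian is central}
Choose the base tuple so that $p_1$ lies on the boundary of a very small closed disk $B'$ centered at $\iota p_2$. Moving $p_1$ around $\partial B'$ gives a meridian $z$. By Step~1, any $\alpha\in\pi_1(W)$ is represented by a loop of $p_3$ in the punctured surface $C\setminus\{\iota p_j:j\ne3\}$, and homotopies in this surface do not change $\alpha$. The disk $\iota B'$ contains only one puncture, namely $\iota p_1$, so the loop can be pushed off $\iota B'$. Now $p_1$ and $p_3$ can run through their loops independently without ever being conjugate. This gives a torus in $W$, so $z$ commutes with $\alpha$.

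\para{Step 3: Commutators count crossings}
Represent $\alpha$ by a loop $p_1(s)$ and $\beta$ by a loop $p_2(t)$, in general position. The torus $p_1(s)+p_2(t)+p_3+\dots+p_d$ in $\Sym^d(C)$ meets $Z$ exactly where $p_1(s)=\iota p_2(t)$. These intersections are transverse, and up to one overall sign they have the signs of the corresponding crossings in $C$. Since $z$ is central and $\iota$ acts on $H_1(C)$ by $-1$, we get $[\alpha,\beta]=z^{\pm\pair{q(\alpha),q(\beta)}}$, with a sign independent of $\alpha$ and $\beta$. Replace $z$ by $z^{-1}$ if necessary.
\end{proof}

\section{Commutators of loops of embeddings}\label{sec:commutators}

\subsection{Relative monodromy kills commutators}

\begin{proposition}\label{prop:abelian}
The group $\bar\eps_*(\Pi)$ is abelian.
\end{proposition}
\begin{proof}
Consider the diffeomorphisms of $X$ that fix $C$ pointwise and act on each fiber of $r$ by a M\"obius transformation. On all but finitely many fibers they fix the same two distinct points. Any two of them commute on those fibers, and hence everywhere. So it suffices to represent the relative monodromy of every smooth loop $i_t$ in $E$ by such a diffeomorphism.

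We have $r\circ i_t=M_t\circ h$ for a loop $M_t$ in $\PGL_2(\C)$. This lifts to a loop in $G$, since the kernel of $G\to\PGL_2(\C)$ is connected. Composing $i_t$ with the inverse of the lift does not change the relative monodromy. We may thus assume that $r\circ i_t=h$ for all $t$.

Near a given point of $\bP^1\times[0,1]$, trivialize the ruling holomorphically, with a fiber coordinate $y$ for which $f_t=y\circ i_t$ is finite. Using a dot for $\partial/\partial t$, set
\[
u_t=\frac{\dot f_t-\dot f_t\circ\iota}{f_t-f_t\circ\iota},\qquad v_t=\dot f_t-u_tf_t.
\]
Because $i_t$ is an embedding, the denominator vanishes only at the fixed points of $\iota$, and only to first order. The numerator vanishes there as well. So $u_t$ and $v_t$ are holomorphic and depend smoothly on $t$. Both are $\iota$-invariant, so they are functions on the base. The vertical vector field $(u_ty+v_t)\,\partial/\partial y$ is holomorphic on each whole fiber, and along $i_t(C)$ it equals the velocity of $i_t$.

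Patch these fields with a partition of unity on $\bP^1\times[0,1]$. The result is a smooth time-dependent vertical vector field on $X$ with the same two properties. Its flow $\phi_t$ is M\"obius on each fiber and satisfies $\phi_t|_C=i_t$. Hence $\phi_1$ is the required representative.
\end{proof}

\subsection{Embedded monodromy sees the intersection form}

\begin{proposition}\label{prop:detect}
Let $\alpha,\beta\in\Pi$. If $\eps_*(\alpha)$ and $\eps_*(\beta)$ commute, then $\pair{q(\alpha),q(\beta)}=0$.
\end{proposition}
\begin{proof}
Let $L=S^1\vee S^1\subset T^2$. By Lemma~\ref{lem:fibrations}(a), the map $\alpha\vee\beta\colon L\to E$ extends to a map $T^2\to\Emb$. Let $\ev\colon C\times T^2\to X$ be the evaluation map. The cohomology of $C\times T^2$ is torsion-free, and
\[
H^2(C\times T^2)=\Z\eta\oplus\bigl(H^1(C)\otimes H^1(T^2)\bigr)\oplus\Z\tau,
\]
where $\eta$ and $\tau$ are the orientation classes of $C$ and $T^2$. We call the middle summand \emph{mixed}; it is annihilated by $\eta$ and by $\tau$. We will use the following observation twice.
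\begin{itemize}
\item[$(*)$] If $u,u'\in H^2(C\times T^2)$ agree on $C\times L$, have nonzero degree on $C$, and have the same square, then $u=u'$.
\end{itemize}
Indeed, $u'=u+k\tau$ for some $k$, so $(u')^2-u^2=2k\,u\tau$, and $u\tau\ne0$.

\para{Step 1: Splitting along the ruling}
The bundle $TX$ is smoothly the sum of the vertical tangent bundle and $r^*T\bP^1$. These line bundles have Chern classes $2S+nF$ and $2F$, each of square zero. Let $a$ and $b$ be the pullbacks of these classes under $\ev$. Their degrees on $C$ are $2g+2$ and $4$. Over $L$, the map $r\circ\ev$ factors through $(C/\iota)\times L=S^2\times L$, so $b$ agrees with $4\eta$ on $C\times L$. By $(*)$, $b=4\eta$.

\para{Step 2: Splitting along the curve}
As an oriented real bundle, $\ev^*TX$ is also the sum of $TC$ and a normal plane bundle. Let $c=(2-2g)\eta$ and $\nu$ be their Euler classes. Computing the Euler class and the first Pontryagin class of $\ev^*TX$ from the two splittings gives
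\[
c\nu=ab,\qquad c^2+\nu^2=a^2+b^2=0.
\]
Thus $(c+\nu)^2=(a+b)^2$ and $\nu^2=0$. Over $L$ the embeddings are holomorphic, so $c+\nu$ agrees with $c_1(\ev^*TX)=a+b$ on $C\times L$. By $(*)$,
\[
\nu=a+b-c=a+(2g+2)\eta.
\]
Squaring gives $a\eta=0$, which says that $a$ has no $\tau$-component. Hence $a=(2g+2)\eta+2\lambda$, where $\lambda$ is the mixed component of $\ev^*S$. From $a^2=0$ we conclude that $\lambda^2=0$.

\para{Step 3: The mixed component}
Perturb the loop $\alpha=(i_t)$ so that it is smooth and every divisor $i_t^*S$ is reduced. Over this loop, $\ev^*S$ is Poincar\'e dual to the closed braid in $C\times S^1$ traced by these divisors, whose class is $q(\alpha)+d[S^1]$. The same holds for $\beta$. So if $\sigma_1,\sigma_2$ is the standard basis of $H^1(T^2)$, then
\[
\pm\lambda=\mathrm{PD}(q(\alpha))\otimes\sigma_1+\mathrm{PD}(q(\beta))\otimes\sigma_2 .
\]
Therefore $0=\lambda^2=\pm2\pair{q(\alpha),q(\beta)}\,\eta\tau$.
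\end{proof}

\section{Theorem~\ref{main:F0}: the case of $\bP^1\times\bP^1$}\label{sec:F0}

The loops of automorphisms are handled by the following parity argument, which is Salter's \cite[Lemma~5.9]{S}. We include its proof.

\begin{lemma}\label{lem:parity}
Let $f\colon C\to\bP^1$ have degree $k\ne0$. Then the loop $u\mapsto uf$, for $|u|=1$, is not null-homotopic in $\Map(C,\bP^1)$.
\end{lemma}
\begin{proof}
View $\bF_1$ as the $\bP^1$-bundle over $S^2$ with clutching function $y\mapsto uy$. A null-homotopy over one hemisphere and the constant family $f$ over the other would glue to a map $C\times S^2\to\bF_1$ over $S^2$. The classes of the sections $y=0$ and $y=\infty$ differ by a fiber. Their duals therefore pull back to $k\eta+l\tau$ and $k\eta+(l+1)\tau$ for some $l\in\Z$, where $\eta$ and $\tau$ are the orientation classes of $C$ and $S^2$. The product $k(2l+1)\eta\tau$ is nonzero. This is impossible, since the two sections are disjoint.
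\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:F0}]
Here $d=g+1\ge3$, and an element of $E$ is a pair of maps $C\to\bP^1$ of degrees $2$ and $g+1$. Let $(h,f_0)$ be the inclusion, and fix a Weierstrass point $w$. The first map of any pair in $E$ is ramified at $w$, so the second is not. Now $\PGL_2(\C)$ acts simply transitively on the $2$-jets at $w$ of maps unramified there. Hence
\[
E\cong\PGL_2(\C)^2\times E_0,\qquad W=E/G\cong\bP^1\times E_0,
\]
where $E_0$ consists of the pairs $(h,f)\in E$ such that $f$ and $f_0$ have the same $2$-jet at $w$. Put $R=\pi_1(\PGL_2(\C)^2)=(\Z/2\Z)^2$. With $z$ as in Lemma~\ref{lem:W}, we obtain
\[
\ker\rho_*=\Pi=\pi_1(W)\times R,\qquad \ker q=\pair{z}\times R.
\]

(a) Choose $\alpha,\beta\in\Pi$ with $\pair{q(\alpha),q(\beta)}=1$. Then $z^k=[\alpha^k,\beta]$, so Proposition~\ref{prop:detect} gives
\begin{equation}\label{eq:z}
\eps_*(z^k)\ne1\qquad\text{for all }k\ne0.
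\end{equation}
In particular $z$ has infinite order, and Lemma~\ref{lem:W} says that $\pi_1(W)\cong\Heis(H_1(C))$.

(b) The map $\bar\eps_*$ kills $R$ by Lemma~\ref{lem:fibrations}(b), and it kills the commutator $z$ by Proposition~\ref{prop:abelian}. Conversely, suppose that $\bar\eps_*(\gamma)=1$. Then $\gamma\in\Pi$, and $\eps_*(\gamma)$ is central by Lemma~\ref{lem:fibrations}(b). By Proposition~\ref{prop:detect}, $q(\gamma)$ pairs trivially with all of $H_1(C)$, so $q(\gamma)=0$. Thus $\ker\bar\eps_*=\pair{z}\times R$.

(c) Let $\gamma\in\ker\eps_*$. By (b), $\gamma\in z^kR$ for some $k$. Then $\gamma^2=z^{2k}$, so \eqref{eq:z} forces $k=0$, and $\gamma\in R$. If $\gamma\ne1$, then its component in one factor $\PGL_2(\C)$ is the loop of rotations $y\mapsto uy$. Project to the corresponding factor $\bP^1$ of $X$. Lemma~\ref{lem:parity} shows that $\gamma$ is nontrivial in $\pi_1(\Emb)$, which contradicts Lemma~\ref{lem:fibrations}(a).
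\end{proof}

\begin{remark}\label{rem:imm}
The proof of Proposition~\ref{prop:detect} applies unchanged to a torus of immersions extending $\alpha\vee\beta$. The argument above then shows that, for $n=0$, the group $\Pi$ injects even into the fundamental group of the space of smooth immersions $C\to\bP^1\times\bP^1$.
\end{remark}

\section{Theorem~\ref{main:Fg}: the case of $\bF_g$}\label{sec:Fg}

\begin{proof}[Proof of Theorem~\ref{main:Fg}]
Here $d=1$ and $W=C$, so the principal bundle of Proposition~\ref{prop:bundle} gives a central extension
\[
1\to A\to\Pi\to\pi_1(C)\to1.
\]
The group $A=\pi_1(G)=\pi_1(\GL_2(\C)/\mu_g)$ contains $\pi_1(\GL_2(\C))=\Z$ with index $g$, so it has rank one. We have $\ker q=A\cdot[\Pi,\Pi]$. By Proposition~\ref{prop:abelian} and Lemma~\ref{lem:fibrations}(b), the group $K=\eps_*(\ker q)$ is central in $\pi_1(\Gr)$. It follows that $\eps_*$ kills $\Pi_{(3)}$, which is a central extension of $\pi_1(C)_{(3)}$.

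Put $\Gamma=\eps_*(\Pi)$. As before, Proposition~\ref{prop:detect} gives $\ker\eps_*\le\ker q\le\Pi$. Hence the image of $\eps_*$ is an extension of $\Delta_g$ by $\Gamma$, and $\Gamma/K\cong H_1(C)$. It remains to show that $\Gamma$ is nonabelian and that $K$ has rank one.

The commutator in $\Gamma$ descends to an alternating bilinear map $\omega\colon H_1(C)\times H_1(C)\to K$; we write $K$ additively. Conjugation by $\gamma\in\pi_1(U)$ acts on $\Pi=\pi_1(\widetilde U)$ through a change of marking, and so acts on $H_1(C)$ through $\rho_*(\gamma)$. It acts trivially on the central subgroup $K$. Thus $\omega$ is $\Delta_g$-invariant.

The group $\Delta_g$ contains the Dehn twists about a chain $c_1,\dots,c_{2g}$ of $\iota$-invariant curves whose classes form a basis of $H_1(C)$, with $\pair{c_j,c_{j+1}}=1$. Suppose that $\pair{c_j,v}=0$. The twist about $c_j$ fixes $v$ and sends some class $u$ to $u+c_j$, so invariance gives $\omega(c_j,v)=0$. Hence $\omega(c_j,\cdot)=\pair{c_j,\cdot}\,\zeta_j$ for some $\zeta_j\in K$. Antisymmetry on the pair $(c_j,c_{j+1})$ gives $\zeta_j=\zeta_{j+1}$. So there is a single $\zeta\in K$ with
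\[
\omega(u,v)=\pair{u,v}\,\zeta\qquad\text{for all }u,v\in H_1(C).
\]
By Proposition~\ref{prop:detect}, $\zeta$ has infinite order; in particular $\Gamma$ is nonabelian. Finally, $K$ is generated by $\eps_*(A)$ and $\zeta$, and lifting the surface relation of $\pi_1(C)$ to $\Pi$ shows that $g\zeta\in\eps_*(A)$. Therefore $K$ has rank exactly one.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:fibrations}(b), $\zeta$ lifts to an element of infinite order in $\pi_1(\Diff(\bF_g))$. Taking $g=2$ and $g=3$ recovers the corollary in \cite{S} that such elements exist for $S^2\times S^2$ and for $\bP^2\#\overline{\bP^2}$.
\end{remark}

\end{document}
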